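\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sa}{\mathsf a}
\newcommand{\sw}{\mathsf w}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Non-symmetric random kernel matrices]{The eigenvalues of non-symmetric random kernel matrices: limit laws for self-attention}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 46L54}

\begin{document}

\begin{abstract}
We study the complex eigenvalues of $n\times n$ matrices with entries $f(x_i^TBx_j/\sqrt d)$, where the $x_i\in\R^d$ are iid, $B$ is a non-symmetric matrix and $n$ is proportional to $d$. Taking $f$ exponential and normalizing the rows gives the softmax self-attention matrix. We prove that the eigenvalue distribution converges, with or without the normalization, to a limit that does not depend on the law of the data. The function $f$ may have corners. For attention at initialization with orthonormal inputs, we compute the limit, show that it is not the circular law, and prove that the second eigenvalue has modulus $(1+o(1))\sqrt{(e^{\beta^2}-1)/n}$ at inverse temperature $\beta$. For random inputs the limit has a strictly larger radius, which we also compute. The main step is a bound for small singular values, derived from the convexity of the trace norm.
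\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,\dots,x_n\in\R^d$ be iid random vectors, let $B$ be a real $d\times d$ matrix, and put
$$s(x,y)=d^{-1/2}x^TBy,\qquad s_{ij}=s(x_i,x_j).$$
Given an envelope function $f:\R\to\R$, we consider the kernel matrix
\begin{equation}\label{e.A}
A_{ij}=n^{-1/2}\chi_{ij}f(s_{ij}),
\end{equation}
and, when $f\ge0$, the Markov matrix
\begin{equation}\label{e.P}
P_{ij}=A_{ij}\Big/\sum_kA_{ik}.
\end{equation}
Here $\chi_{ij}=1$ for $i\ne j$. The diagonal is either removed (all $\chi_{ii}=0$) or kept (all $\chi_{ii}=1$). We keep it only if $\Tr B=O(\sqrt d)$, since otherwise $s_{ii}$ is not on the same scale as the other entries. For $f(t)=e^{\beta t}$, the matrix $P$ is the self-attention matrix of a transformer \cite{vaswani}. The $x_i$ are then the tokens, and $B$ is the product of the query and key weights.

For an $n\times n$ matrix $M$, let $\rho_M$ and $\nu_M$ be the empirical distributions of its eigenvalues and of its singular values. Our subject is the limit of $\rho_A$ and $\rho_{\sqrt nP}$ as $n/d\to\gamma\in(0,\infty)$.

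For $B=I$ the matrix $A$ is symmetric, and its spectrum is well understood through the work of El Karoui \cite{karoui}, Cheng--Singer \cite{cs}, Do--Vu \cite{dv} and Dubova--Lu--McKenna--Yau \cite{dlmy}. For non-symmetric models of this kind, the known limit theorems concern singular values \cite{bp,hck,hk}. To our knowledge the limit of the complex eigenvalues has not been determined for any nonlinear envelope, even with Gaussian data. The obstacle is that the eigenvalues of a non-normal matrix are unstable. Replacing $f$ by a polynomial, or the row sums by a constant, has little effect on $\nu_A$ but could in principle change $\rho_A$ completely.

This paper solves the problem for a large class of $f$, $B$ and data distributions. We describe the general results first, and then their consequences for softmax attention.

\subsection{The general setting}

Convergence of eigenvalue distributions has been proved for quadratic polynomials in Ginibre matrices by Cook--Guionnet--Husson \cite{cgh}. It has recently been proved for general polynomials in independent matrices, see Han \cite{han1,han2} and Collins--Kitagawa--Miyagawa--Yuan--Zhong \cite{ckmyz}. The linear model $XBX^*$ with $B$ a cyclic shift was treated by Bose--Hachem \cite{bh}. These results do not apply to \eqref{e.A} or \eqref{e.P}, where the nonlinearity acts on each entry. Moreover $x_i$ determines both a row and a column of $A$, and it affects every entry of $P$, so in general there are no independent rows to work with.

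We make three assumptions.
\begin{itemize}
\item[(A1)] \emph{(Data)} The coordinates of the $x_i$ are iid with a fixed law $e^{-V(t)}dt$ of mean $0$ and variance $1$. This law satisfies a logarithmic Sobolev inequality, $V\in C^1(\R)$, and $V'$ grows at most polynomially.
\item[(A2)] \emph{(Weights)} $B$ is deterministic, $\|B\|=O(1)$, and $B$ converges in $*$-moments, with respect to $d^{-1}\Tr$, to an element $b$ of a tracial von Neumann algebra with trace $\varphi$. Moreover
$$\varphi(bb^*)=1,\qquad \tau:=\varphi(b^2)\in(-1,1).$$
\item[(A3)] \emph{(Envelope)} $f$ is continuous and not affine. Outside a finite set $\mathcal Z$ it is $C^2$ and satisfies $|f|+|f'|+|f''|\le Ce^{C|t|}$.
\end{itemize}
Condition (A1) holds for the Gaussian law, and more generally if $0<c\le V''\le C$. The condition on $\tau$ excludes only those $B$ that are asymptotically symmetric or antisymmetric. Random weights independent of the data are covered by conditioning. Condition (A3) allows the exponential, the sigmoid and the ReLU.

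Let $\xi$ be a standard Gaussian variable and let $h_m$ be the orthonormal Hermite polynomials. Put
$$a_m=\E f(\xi)h_m(\xi),\qquad\sigma^2=\sum_{m\ge2}a_m^2>0.$$
Let $\sw$ be the centered operator with free cumulants
\begin{equation}\label{e.cumulants}
\kappa_\ell(\sw^{\epsilon_1},\dots,\sw^{\epsilon_\ell})=\gamma^{\ell/2-1}\varphi(b^{\epsilon_1}\cdots b^{\epsilon_\ell}),\qquad \ell\ge2,\quad\epsilon_r\in\{1,*\}.
\end{equation}
It is bounded, and it is the limit in $*$-moments of $A$ for $f(t)=t$. Let $\mathsf c$ be a centered elliptic operator, that is, one whose only nonzero free cumulants have order two. We take it $*$-free from $\sw$, with $\varphi(\mathsf c\mathsf c^*)=\sigma^2$ and $\varphi(\mathsf c^2)=\sum_{m\ge2}a_m^2\tau^m$. (See \cite{ns} for these notions.) Define
\begin{equation}\label{e.limit}
\sa=a_1\sw+\mathsf c.
\end{equation}
Its Brown measure $\rho_\sa$ is the probability measure on $\C$ determined by the identity $\int\log|\lambda-z|\,d\rho_\sa(\lambda)=\varphi(\log|\sa-z|)$.

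\begin{theorem}\label{t.main}
Assume \textup{(A1)--(A3)}. Then $\rho_A\to\rho_\sa$ weakly in probability. If $f\ge0$, then $P$ is well defined with probability $1-o(1)$, and $\rho_{a_0\sqrt nP}\to\rho_\sa$ weakly in probability.
\end{theorem}

Thus the nonlinear part of $f$ acts on the eigenvalues like an independent Gaussian matrix. The main ingredient is the following estimate. When $f\ge0$, put
$$D=\diag\Big(\frac1{a_0\sqrt n}\sum_kA_{ik}\Big)_{i\le n},\qquad\text{so that}\qquad a_0\sqrt nP=D^{-1}A.$$
Let $N_M(\eta)$ be the number of singular values of $M$ in $[0,\eta]$.

\begin{theorem}\label{t.small}
Assume \textup{(A1)--(A3)} and fix $z\in\C\setminus\{0\}$. Let $M=A-zI$, or let $f\ge0$ and $M=A-zD$. There is a constant $C$ such that
$$\E N_M(\eta)\le Cn\eta^{1/4}\qquad\text{for all }\eta\ge n^{-5}.$$
\end{theorem}

In particular, the least singular value of $M$ exceeds $n^{-5}$ with probability $1-o(1)$. Both theorems are proved in Section~\ref{s.general}.

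\subsection{The softmax setting}

Fix $\beta>0$, take $f(t)=e^{\beta t-\beta^2/2}$, and keep the diagonal. Then $a_m=\beta^m/\sqrt{m!}$, so
$$a_0=1,\qquad a_1=\beta,\qquad\sigma^2=R_0^2-\beta^2,\qquad\text{where }R_0=\sqrt{e^{\beta^2}-1}.$$
We order the eigenvalues of $P$ so that $1=\lambda_1\ge|\lambda_2|\ge\cdots$.

\subsubsection{Orthonormal inputs}

With orthonormal tokens and Gaussian weights, the attention matrix is
\begin{equation}\label{e.orth}
P=\operatorname{softmax}\big(\beta QK^T/\sqrt{d_0}\big),
\end{equation}
where $Q$ and $K$ are independent $n\times d_0$ standard Gaussian matrices and the softmax acts on rows. Nait Saada--Naderi--Tanner \cite{nnt} linked the spectral gap of this matrix to rank collapse in transformers. They treated $P$ as a row-normalized matrix with iid entries. For such a matrix, the circular law of Bordenave--Caputo--Chafa\"\i\ \cite{bcc} gives the uniform distribution on the disc of radius $R_0$.

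Hayase--Collins--Karakida \cite{hck} pointed out that this theorem does not apply to \eqref{e.orth}, and they found the limit of the singular values. Jerschow \cite{jerschow} showed that the rescaled second singular value converges to the edge of that limit. This gives an upper bound for $\sqrt n|\lambda_2|$ which is strictly larger than $R_0$. The next theorem determines both the eigenvalue distribution and the exact size of $\lambda_2$.

\begin{theorem}\label{t.orth}
Let $P$ be given by \eqref{e.orth}, with $n/d_0\to\gamma_0\in(0,\infty)$.

\textup{(i)} $\rho_{\sqrt nP}$ converges weakly in probability to a rotation invariant law on the disc $|z|\le R_0$. For $0<t\le1$, this law gives mass $t$ to the disc whose radius $r$ is the positive solution of
\begin{equation}\label{e.radial}
\frac{\sigma^2t}{r^2}+\frac{\beta^2t}{r^2+\gamma_0\beta^2t(1-t)}=1.
\end{equation}

\textup{(ii)} $\sqrt n\,|\lambda_2|\to R_0$ in probability.
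\end{theorem}

Equation \eqref{e.radial} forces $r^2<tR_0^2$ for $0<t<1$. So the circular law predicts the correct radius, but it fails for every $\beta$ and $\gamma_0$: each smaller disc carries more mass than it would under the uniform law.

\subsubsection{Random inputs}

If the tokens are random, even the radius changes. The usual initialization corresponds to $B=W_QW_K^T/\sqrt{dd_0}$, where $W_Q$ and $W_K$ are $d\times d_0$ standard Gaussian matrices, independent of each other and of the data.

\begin{theorem}\label{t.random}
Assume \textup{(A1)}, let $B$ be as above, and let $d_0/d$ have a finite positive limit. Then $\rho_{\sqrt nP}$ converges weakly in probability to a rotation invariant law. The outer radius of its support is the largest root $R$ of
\begin{equation}\label{e.R}
(R^2-\sigma^2)(R^2-\gamma\beta^2)=\beta^2R^2.
\end{equation}
\end{theorem}

This radius satisfies $R>R_0$. It grows with the ratio $\gamma$ of context length to embedding dimension, and it does not depend on $d_0$. Theorem~\ref{t.random} gives the lower bound in the following statement. We do not prove the upper bound.

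\begin{conjecture}
In the setting of Theorem~\ref{t.random}, $\sqrt n\,|\lambda_2|\to R$ in probability.
\end{conjecture}

Theorems~\ref{t.orth} and \ref{t.random} are proved in Section~\ref{s.softmax}.

\section{The general ideas}\label{s.ideas}

We use Girko's Hermitization, in the form of \cite[Lemma 4.3]{bc}. Let $M_n$ be random matrices, and suppose that the following hold for almost every $z\in\C$:
\begin{itemize}
\item[(a)] $\nu_{M_n-z}$ converges weakly in probability to the law of $|\sa-z|$;
\item[(b)] $\int(t^\alpha+t^{-\alpha})\,d\nu_{M_n-z}(t)$ is bounded in probability for some $\alpha>0$.
\end{itemize}
Then $\rho_{M_n}\to\rho_\sa$ weakly in probability.

For (a) we follow Cheng--Singer \cite{cs} and Do--Vu \cite{dv}. The envelope is approximated in $L^2$ by a polynomial, and the error is controlled by the Hoffman--Wielandt inequality. The polynomial case is handled by a graph expansion of the kind used in \cite{male,bp}.

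The new part is (b). Let $\cL$ be the generator of the reversible diffusion whose invariant law is that of the data. We apply the identity $\E\cL F=0$ to a smoothed trace norm $F$ of $M$. The trace norm is convex, and its curvature is of order $1/\eta$ in the directions that move singular values of size $\eta$. So there cannot be many such singular values, provided that the data really do move them. This proviso is a lower bound for the gradient of $u^TMv$, uniform over all spread vectors $u$ and $v$. It follows from a variance computation and concentration of measure, and it is here that the nonlinearity of $f$ is needed. Corners of $f$ are handled by a second use of the Hoffman--Wielandt inequality, with a smoothing that depends on $\eta$.

Bounds on the density of states by integration by parts go back to Wegner \cite{wegner}. Our Lemma~\ref{l.convex} is also akin to the inequalities used for free random variables by Charlesworth--Shlyakhtenko \cite{chsh} and Banna--Mai \cite{bm}. The reduction to spread vectors is modeled on Rudelson--Vershynin \cite{rv08}.

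\medskip
\noindent\emph{Notation.} Constants $C,c>0$ may depend on $z$ and on the data in (A1)--(A3), but not on $n$ or $\eta$, and $n$ is assumed large. An event holds \emph{with overwhelming probability} if it fails with probability $O(n^{-k})$ for every $k$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $\|\cdot\|_q$ for the $L^q$ norm. Let $X$ be the $n\times d$ matrix with rows $x_i^T$, and put
$$p_j=d^{-1/2}Bx_j,\qquad q_j=d^{-1/2}B^Tx_j,\qquad\e=n^{-1/2}(1,\dots,1)^T.$$
Thus $s_{ij}=x_i\cdot p_j$ and $s_{ji}=x_i\cdot q_j$. Statements about $s_{ij}$ refer only to pairs with $\chi_{ij}=1$. A set $J\subset[n]$ is \emph{small} if $|J|\le2n^{2/3}$. Finally, $\Lambda=\exp((\log n)^{3/4})=n^{o(1)}$.

\medskip
\noindent\emph{Standard facts.} By (A1) and \cite{ledoux}, the coordinates are sub-Gaussian, and their product law satisfies a dimension-free Poincar\'e inequality. It also satisfies $\P(E)\P(E')\le\exp(-c\dist(E,E')^2)$ for all Borel sets $E,E'$. Hence, if $\Phi$ is $\ell$-Lipschitz on a set $E$, then
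\begin{equation}\label{e.conc}
\P(E,\ \Phi\le a)\ \P(E,\ \Phi\ge a+t)\le e^{-ct^2/\ell^2}\qquad(a\in\R,\ t>0).
\end{equation}
Polynomials $F$ of degree at most $m$ in the coordinates satisfy
\begin{equation}\label{e.hyper}
\|F\|_q\le C_{q,m}\|F\|_2\qquad(q\ge2).
\end{equation}
Indeed, the Poincar\'e inequality gives $\|F-\E F\|_q^2\le C_q\sum_\alpha\|\partial_\alpha F\|_q^2$. Expansion in products of orthogonal polynomials gives $\sum_\alpha\|\partial_\alpha F\|_2^2\le C_m\|F\|_2^2$. Now induct on $m$.

By the Hanson--Wright inequality \cite{rv13}, $\E e^{t|s_{ij}|}=O(1)$ for each fixed $t$. It also gives
\begin{equation}\label{e.gram}
|p_j|^2=1+o(1),\qquad|q_j|^2=1+o(1),\qquad p_j\cdot q_j=\tau+o(1),
\end{equation}
both in every $L^q$ and with overwhelming probability. The largest coordinates of $p_j$ and $q_j$ tend to $0$ in probability. So, by Lindeberg's central limit theorem, the conditional law of $(s_{12},s_{21})$ given $x_2$ converges in probability to that of a standard Gaussian pair with correlation $\tau$. By uniform integrability, this convergence extends to continuous test functions of exponential growth.

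For a suitable $C$, the event
$$\cG=\Big\{\|X\|\le C\sqrt n,\quad\max_{i,j}|s_{ij}|\le(\log n)^{2/3}\Big\}$$
holds with overwhelming probability. On $\cG$, the map $X\mapsto(s_{ij})$ is $O(1)$-Lipschitz for the Frobenius norm. Any fixed function of exponential growth is bounded by $\Lambda$ on the interval $|t|\le(\log n)^{2/3}$.

\section{The general setting}\label{s.general}

We state four lemmas, deduce Theorems~\ref{t.main} and \ref{t.small} from them, and then prove the lemmas. The first gives condition (a).

\begin{lemma}\label{l.singular}
For each $z\in\C$, $\nu_{A-z}$ converges weakly in probability to the law of $|\sa-z|$. If $f\ge0$, then $\|D-I\|\to0$ in probability, and $\nu_{D^{-1}A-z}$ has the same limit.
\end{lemma}

Let $\alpha$ run over the $nd$ entries of $X$, and put
$$\cL=\sum_\alpha\big(\partial_\alpha^2-V'(X_\alpha)\partial_\alpha\big).$$
Integration by parts gives $\E\cL F=0$ whenever $F\in C^2$, $\partial_\alpha F\in L^2$ and $\partial^2_\alpha F\in L^1$. For a matrix function $M=M(X)$ and $u,v\in\C^n$, put
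$$\Gamma_M(u,v)=\sum_\alpha|u^T(\partial_\alpha M)v|^2.$$

\begin{lemma}[Convexity bound]\label{l.convex}
Let $M(X)$ be any $C^2$ function with values in $\C^{n\times n}$ whose first and second derivatives are square integrable. Let $\eta>0$, and let $u_k,v_k$, $k\le N_M(\eta)$, be orthonormal left and right singular vectors for the singular values in $[0,\eta]$. Then
$$\E\sum_{k,l\le N_M(\eta)}\Gamma_M(\bar u_k,v_l)\le3\eta\sqrt n\ \E\|\cL M\|_F.$$
\end{lemma}

For $0<\eta\le1$, let $f_\eta$ be the convolution of $f$ with $\eta^{-1}\psi(\cdot/\eta)$, where $\psi$ is a fixed smooth even probability density supported in $[-1,1]$. Let $I_\eta(t)$ be the indicator of $\dist(t,\mathcal Z)\le\eta$. By (A3),
\begin{equation}\label{e.mollify}
\begin{gathered}
|f_\eta|+|f_\eta'|\le Ce^{C|t|},\qquad|f_\eta''|\le Ce^{C|t|}+C\eta^{-1}I_\eta,\\
|f_\eta-f|\le C\eta^2e^{C|t|}+C\eta I_\eta.
\end{gathered}
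\end{equation}
Fix $z\ne0$ and one of the two matrices $M$ of Theorem~\ref{t.small}. Define $A_\eta$, $D_\eta$ and $M_\eta$ by putting $f_\eta$ in place of $f$, leaving the constant $a_0$ unchanged. A unit vector $v\in\C^n$ is called \emph{$\theta$-spread} if $|v_{J^c}|\ge\theta$ for every small $J$. The next two lemmas hold uniformly in $\eta$.

\begin{lemma}\label{l.spread}
There are $\theta,\eta_0>0$ such that, for $\eta\le\eta_0$, the following holds with overwhelming probability. Every unit vector $v$ with $|M_\eta v|\le2\eta$ or $|M_\eta^*v|\le2\eta$ is $\theta$-spread.
\end{lemma}

\begin{lemma}\label{l.gradient}
For every $\theta>0$ there are $c,\eta_0>0$ such that, for $\eta\le\eta_0$, the following holds with overwhelming probability. For all $\theta$-spread $u$ and $v$,
$$\Gamma_{M_\eta}(u,v)\ge c/n.$$
\end{lemma}

\subsection{Proof of Theorem~\ref{t.main}}

Fix $z\ne0$. Lemma~\ref{l.singular} gives (a), so we check (b). The matrix $A$ is the sum of $a_0\sqrt n\,\e\e^T$ and a matrix whose expected squared Frobenius norm is $O(n)$. Hence $\int t\,d\nu_M$ is bounded in probability.

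By Theorem~\ref{t.small}, $\P(N_M(n^{-5})\ge1)\le Cn^{-1/4}$. Summing the same theorem over dyadic scales gives
$$\E\int_{t>n^{-5}}t^{-1/8}\,d\nu_M(t)\le1+C\sum_{k\ge0}2^{k/8}\,2^{-k/4}=O(1).$$
This proves (b) for $A$. Since $D^{-1}A-z=D^{-1}(A-zD)$ and $\|D-I\|\to0$ in probability, it also proves (b) for $D^{-1}A$. \qed

\subsection{Proof of Theorem~\ref{t.small}}

Take $\theta$ from Lemma~\ref{l.spread}, and let $\eta_0$ be small enough for Lemmas~\ref{l.spread} and \ref{l.gradient}. The claim is trivial for $\eta>\eta_0$, so let $n^{-5}\le\eta\le\eta_0$.

We first estimate a single entry. We have
$$\cL s_{ij}=d^{-1/2}\big(2\delta_{ij}\Tr B-V'(x_i)^TBx_j-x_i^TBV'(x_j)\big),$$
where $V'$ acts on each coordinate. Note that $\E V'(X_\alpha)=0$ and $\E X_\alpha V'(X_\alpha)=1$. The moment inequality for centered bilinear forms therefore gives $\|\cL s_{ij}\|_4\le Cd^{-1/2}\|B\|_F=O(1)$. Also $|\nabla s_{ij}|^2=2+2\tau\delta_{ij}+o(1)$, in the sense of \eqref{e.gram}.

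Choose $\phi\in C^2$ with $\phi''$ bounded, $\phi''\ge I_\eta$ and $|\phi'|\le C\eta$. The identity $\E\cL\phi(s_{ij})=0$ gives
$$\E\,I_\eta(s_{ij})|\nabla s_{ij}|^2\le-\E\,\phi'(s_{ij})\cL s_{ij}\le C\eta.$$
With overwhelming probability $c\le|\nabla s_{ij}|\le C$. As $\eta\ge n^{-5}$, it follows that
$$\E\,I_\eta(s_{ij})\big(1+|\nabla s_{ij}|^4\big)\le C\eta.$$
Now $\cL f_\eta(s_{ij})=f_\eta''(s_{ij})|\nabla s_{ij}|^2+f_\eta'(s_{ij})\cL s_{ij}$. So \eqref{e.mollify} yields
$$\E|\cL f_\eta(s_{ij})|^2\le C/\eta,\qquad\E|f(s_{ij})-f_\eta(s_{ij})|^2\le C\eta^3.$$
The map $A\mapsto D=a_0^{-1}\diag(A\e)$ is linear and bounded for the Frobenius norm. Thus, in both models,
\begin{equation}\label{e.twobounds}
\E\|\cL M_\eta\|_F^2\le Cn/\eta,\qquad\E\|M-M_\eta\|_F^2\le Cn\eta^3.
\end{equation}

Apply Lemma~\ref{l.convex} to $M_\eta$ at the scale $2\eta$. By Lemmas~\ref{l.spread} and \ref{l.gradient}, with overwhelming probability every term in the sum is at least $c/n$. Therefore
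$$\E N_{M_\eta}(2\eta)^2\le Cn\cdot\eta\sqrt n\cdot\sqrt{n/\eta}+O(n^{-10})\le Cn^2\eta^{1/2}.$$
By the Hoffman--Wielandt inequality for singular values,
$$N_M(\eta)\le N_{M_\eta}(2\eta)+\eta^{-2}\|M-M_\eta\|_F^2.$$
Taking expectations and using \eqref{e.twobounds} gives $\E N_M(\eta)\le Cn\eta^{1/4}+Cn\eta$. \qed

\subsection{Proof of Lemma~\ref{l.convex}}

Put
$$H=\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad\phi(t)=\sqrt{t^2+\eta^2},\qquad F=\Tr\phi(H).$$
Let $t_a$ be the eigenvalues of $H$, with orthonormal eigenvectors $w_a$. The formula for the second derivative of a trace function gives
$$\cL F=\Tr\big(\phi'(H)\cL H\big)+\sum_\alpha\sum_{a,a'}\frac{\phi'(t_a)-\phi'(t_{a'})}{t_a-t_{a'}}\,|w_a^*(\partial_\alpha H)w_{a'}|^2,$$
where the quotient means $\phi''(t_a)$ if $t_a=t_{a'}$. Since $\phi'$ and $\phi''$ are bounded, $\E\cL F=0$.

As $|\phi'|\le1$, the first term is bounded in absolute value by the trace norm of $\cL H$, which is at most $2\sqrt n\|\cL M\|_F$. All the quotients are nonnegative, because $\phi$ is convex. They are at least $2^{-3/2}\eta^{-1}$ when $t_a,t_{a'}\in[-\eta,\eta]$. The spectral subspace of $H$ for this interval has the orthonormal basis $(u_k,0)$, $(0,v_l)$, with $k,l\le N_M(\eta)$. Hence the second term is at least
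$$2^{-3/2}\eta^{-1}\cdot2\sum_\alpha\sum_{k,l}|u_k^*(\partial_\alpha M)v_l|^2.$$
The lemma follows on taking expectations. \qed

\subsection{Some norm estimates, and the proof of Lemma~\ref{l.spread}}

Let $g$ be locally Lipschitz, with $|g|+|g'|\le C_1e^{C_1|t|}$ almost everywhere, and put $\bar g=\E g(s_{12})$. Let $W_g$ be the matrix with zero diagonal and off-diagonal entries $n^{-1/2}(g(s_{ij})-\bar g)$.

\begin{lemma}\label{l.norms}
With overwhelming probability, $W=W_g$ satisfies
$$\|W\|\le C\Lambda,\qquad\max_i|(W\e)_i|\le n^{-1/7},$$
and, for every small $J$,
$$\|W_{[n],J}\|+\|W_{J,[n]}\|\le C,\qquad\|W_{J,J}\|\le n^{-1/7}.$$
The constants depend on $g$ only through $C_1$.
\end{lemma}

\begin{proof}
Let $m(x)=\E g(s(x,x_2))$. The coordinates of $x_2$ are orthonormal in $L^2$, so Bessel's inequality gives
$$|\nabla m(x)|^2=d^{-1}\big|B\,\E[g'(s(x,x_2))x_2]\big|^2\le Cd^{-1}\E g'(s(x,x_2))^2.$$
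By the Poincar\'e inequality, $\Var m(x_1)\le C/d$.

Fix a real unit vector $v$. Given $x_i$, the variables $g(s_{ij})$, $j\ne i$, are independent with mean $m(x_i)$. Therefore
$$n\,\E(Wv)_i^2\le\E g(s_{12})^2+\Big(\sum_{j\ne i}v_j\Big)^2\Var m(x_1)\le C.$$
On $\cG$, the map $X\mapsto W$ is $C\Lambda n^{-1/2}$-Lipschitz for the Frobenius norm. By Markov's inequality and \eqref{e.conc}, for each $I\subset[n]$,
$$\P\Big(\cG,\ |(Wv)_I|\ge C\sqrt{|I|/n}+t\Big)\le2\exp(-ct^2n/\Lambda^2).$$

The unit sphere of $\R^k$ has a $\frac12$-net with at most $5^k$ points, and there are $\exp(O(n^{2/3}\log n))$ small sets. The four estimates now follow from union bounds, with these choices:
\begin{itemize}
\item $I=[n]$, $v$ in a net of the whole sphere, and $t=C\Lambda$;
\item $I=\{i\}$, $v=\e$, and $t=n^{-1/7}/4$;
\item $I=[n]$, $v$ in a net of the sphere of $\R^J$, and $t=1$;
\item $I=J$, $v$ in a net of the sphere of $\R^J$, and $t=n^{-1/7}/4$.
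\end{itemize}
For $W_{J,[n]}$, note that $W^T$ is the same model with $B^T$ in place of $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.spread}]
We work on $\cG$ and on the event of Lemma~\ref{l.norms} for $W=W_{f_\eta}$. Write
\begin{equation}\label{e.decomp}
A_\eta=\bar f_\eta\sqrt n\,\e\e^T+W+\Delta,
\end{equation}
where $\Delta$ is diagonal and $\|\Delta\|\le C\Lambda n^{-1/2}$. Then, uniformly in $i$,
\begin{equation}\label{e.rowsums}
(A_\eta\e)_i=\bar f_\eta+o(1)=a_0+O(\eta)+o(1).
\end{equation}
So for small $\eta_0$ we have $M_\eta=A_\eta-zD'$ in both models, where $D'$ is diagonal with entries in $[\frac12,2]$.

Suppose that $|v|=1$ and $|M_\eta v|\le2\eta$. By \eqref{e.decomp},
$$zD'v=\zeta\e+Wv+\Delta v-M_\eta v$$
for a scalar $\zeta$. Taking norms shows that $|\zeta|\le C\Lambda$. Now restrict the identity to a small set $J$. Since $|\e_J|\le2n^{-1/6}$, Lemma~\ref{l.norms} gives
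$$\tfrac12|z|\,|v_J|\le C|v_{J^c}|+2\eta+o(1).$$
If $\eta_0\le|z|/8$, the inequality $|v_J|\ge1-|v_{J^c}|$ turns this into $|v_{J^c}|\ge\theta$ for a constant $\theta>0$. The same argument applies to $M_\eta^*=A_\eta^T-\bar zD'$.
\end{proof}

\subsection{Proof of Lemma~\ref{l.gradient}}

For $Z\in\C^{n\times n}$, define the $n\times d$ matrix
$$G(Z)=d^{-1/2}\big(ZXB^T+Z^TXB\big),\qquad\text{with rows}\quad G(Z)_i=\sum_j(Z_{ij}p_j+Z_{ji}q_j).$$
It is the gradient of $\sum_{i,j}Z_{ij}s_{ij}$ with respect to $X$. There is a constant $C_0$ such that, on $\cG$,
\begin{equation}\label{e.G}
\|G(Z)\|_F\le C_0\|Z\|_F,\qquad\|G(Z)\|\le C_0\|Z\|.
\end{equation}

\emph{Step 1: a smooth substitute for $f'$.} Since $f$ is not affine, $\omega^2:=\Var f'(\xi)$ is positive. Put
$$c_1=\tfrac14\theta^2\omega\sqrt{1-|\tau|},\qquad\varepsilon=\min\big(\omega/4,\ c_1/(3C_0)\big).$$
The functions $f_\eta'$ obey a common exponential bound, and they converge to $f'$ uniformly on compact sets disjoint from $\mathcal Z$. Hence we can choose $\eta_0>0$, a function $g\in C_c^\infty(\R)$, and a smooth function $r\ge0$ with $r$ and $r'$ of exponential growth, such that
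\begin{equation}\label{e.sandwich}
|f_\eta'-g|\le r\quad\text{for all }\eta\le\eta_0,\qquad\E r(\xi)^2\le\varepsilon^2.
\end{equation}
(Take $r$ small on a large compact set that avoids $\mathcal Z$, and of exponential size elsewhere.) Letting $\eta\to0$ shows that $\Var g(\xi)\ge\frac9{16}\omega^2$. From now on $C$ and $c$ may depend on $g$ and $r$, while $C_0$ and $c_1$ do not.

\emph{Step 2: one pair of flat vectors.} Call $(J,u,v)$ a \emph{flat triple} if $J$ is small and $u,v\in\C^n$ vanish on $J$, have norms in $[\theta,1]$, and have all coordinates at most $n^{-1/3}$ in modulus. Let $\Pi$ be the orthogonal projection of $\R^d$ onto the orthogonal complement of $\{p_j,q_j:j\in J\}$. Put
$$Z=\sqrt n\diag(u)W_g\diag(v),\qquad\Phi=\|G(Z)\Pi\|_F,\qquad\Psi^2=\sum_{i\ne j}|u_iv_j|^2r(s_{ij})^2.$$
Let $\cG'=\cG\cap\{\|W_g\|\le C\Lambda\}$, which has overwhelming probability by Lemma~\ref{l.norms}. On this event,
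\begin{equation}\label{e.Zop}
\|Z\|\le C\Lambda n^{-1/6}.
\end{equation}
We claim that each fixed flat triple satisfies
\begin{equation}\label{e.onepair}
\P\big(\cG'\cap\{\Phi\le3c_1\ \text{or}\ \Psi\ge3\varepsilon\}\big)\le\exp(-n^{5/4}).
\end{equation}

Condition on $(x_j)_{j\in J}$. This fixes $\Pi$, while $G(Z)$ and $\Psi$ depend only on the remaining vectors. With $\tilde g=g-\bar g$ we have
$$G(Z)_i=\sum_{j\ne i}\zeta_{ij},\qquad\zeta_{ij}=u_iv_j\,\tilde g(s_{ij})\,p_j+u_jv_i\,\tilde g(s_{ji})\,q_j.$$
Given also $x_i$, the vectors $\zeta_{ij}$, $j\ne i$, are independent. Bounding the second moment from below by the conditional variance, we get
$$\E\Phi^2\ge\sum_{i\ne j}\Big(\E|\zeta_{ij}|^2-\E|(I-\Pi)\zeta_{ij}|^2-\E\big|\E[\zeta_{ij}\mid x_i]\big|^2\Big).$$
Put $w_{ij}=|u_iv_j|^2+|u_jv_i|^2$, and recall that $g$ is bounded. The three terms are estimated as follows.
\begin{itemize}
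\item By \eqref{e.gram}, the least eigenvalue of the Gram matrix of $p_j,q_j$ tends to $1-|\tau|$ in $L^1$. So the first term is at least $\big((1-|\tau|)\Var g(\xi)-o(1)\big)w_{ij}$.
\item The projection $I-\Pi$ has rank at most $2|J|$. So the second term is at most $Cw_{ij}|J|/d$.
\item By Bessel's inequality, the third term is at most $Cw_{ij}/d$.
\end{itemize}
Since $\sum_{i\ne j}w_{ij}\ge2\theta^4-2n^{-2/3}$, we conclude that $\E\Phi^2\ge(18-o(1))c_1^2$. Also $\|Z\|_F\le C$, so $\E\Phi^4=O(1)$. The Paley--Zygmund inequality gives the first of the bounds
\begin{equation}\label{e.constant}
\P(\Phi\ge4c_1)\ge c,\qquad\P(\Psi\le2\varepsilon)\ge\tfrac12.
\end{equation}
The second follows from $\E\Psi^2\le\varepsilon^2+o(1)$ and Markov's inequality.

Let $E$ be the event that the bounds defining $\cG'$ hold for the submatrices indexed by $J^c$. It contains $\cG'$ and does not depend on $(x_j)_{j\in J}$. Since $|u_iv_j|\le n^{-2/3}$, both $Z$ and $\Psi$ are $C\Lambda n^{-2/3}$-Lipschitz on $E$ for the Frobenius norm. If $Z$ is held fixed, $G(Z)$ is a $Cd^{-1/2}\|Z\|$-Lipschitz function of $X$, and \eqref{e.Zop} holds on $E$. Thus $\Phi$ is also $C\Lambda n^{-2/3}$-Lipschitz on $E$. By \eqref{e.conc} and \eqref{e.constant}, the probability in \eqref{e.onepair} is at most $C\exp(-cn^{4/3}/\Lambda^2)$. This proves the claim.

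\emph{Step 3: all flat vectors.} On $\cG'$, the functions $\Phi$ and $\Psi$ are $C\Lambda$-Lipschitz in $(u,v)$. For each $J$, take a $\frac1n$-net of the flat triples with that $J$. Altogether there are $\exp(O(n\log n))$ points. By \eqref{e.onepair}, with overwhelming probability,
\begin{equation}\label{e.allpairs}
\Phi\ge3c_1-o(1),\qquad\Psi\le3\varepsilon+o(1)\qquad\text{for all flat triples.}
\end{equation}

\emph{Step 4: spread vectors.} Assume that $\cG'$ and \eqref{e.allpairs} hold. Let $\hat u,\hat v$ be $\theta$-spread, and let $J$ be the set where one of them has a coordinate larger than $n^{-1/3}$ in modulus. Then $J$ is small. Setting the coordinates in $J$ to zero gives a flat triple $(J,u,v)$.

Put $\kappa=0$ if $M=A-zI$, and $\kappa=z/a_0$ if $M=A-zD$. By the chain rule,
$$n\,\Gamma_{M_\eta}(\hat u,\hat v)=\|G(T)\|_F^2,\qquad T_{ij}=\big(\hat u_i\hat v_j-\kappa n^{-1/2}\hat u_i\hat v_i\big)\chi_{ij}f_\eta'(s_{ij}).$$
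Let $T'$ agree with $T$ on $J^c\times J^c$ and vanish elsewhere. The projection $\Pi$ kills $p_j$ and $q_j$ for $j\in J$. So $G(T)\Pi$ and $G(T')\Pi$ have the same rows outside $J$, while the rows of $G(T')$ in $J$ vanish. Hence $\|G(T)\|_F\ge\|G(T')\Pi\|_F$.

By \eqref{e.sandwich},
$$T'=\bar g\,uv^T+Z+Z',\qquad\|Z'\|_F\le\Psi+C\Lambda n^{-1/3}.$$
The last error accounts for the diagonal and for the term with $\kappa$, since $\sum_i|u_iv_i|^2\le n^{-2/3}$.

Let $\Pi'$ be the orthogonal projection of $\C^n$ onto the orthogonal complement of $\{u,v\}$. The columns of $G(uv^T)$ lie in the span of $u$ and $v$, so $\Pi'G(uv^T)=0$. Also $\|(I-\Pi')G(Z)\|_F\le\sqrt2\,\|G(Z)\|=o(1)$, by \eqref{e.G} and \eqref{e.Zop}. Therefore
$$\|G(T)\|_F\ge\|\Pi'G(T')\Pi\|_F\ge\Phi-C_0\Psi-o(1)\ge3c_1-3C_0\varepsilon-o(1)\ge c_1.$$
This proves the lemma with $c=c_1^2$. \qed

\subsection{Proof of Lemma~\ref{l.singular}}

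Let $\mu$ be the law of $x_1$. We identify a kernel $k(x,y)$ with its integral operator on $L^2(\mu)$. Thus $\|k\|_2$ is the Hilbert--Schmidt norm, $\|k\|$ is the operator norm, and $k^*(x,y)=k(y,x)$. Note that $\|s\|=d^{-1/2}\|B\|$. Fix $L\ge2$.

\emph{Step 1: a polynomial kernel.} We construct a polynomial $k=a_1s+k'$, of degree bounded in terms of $L$, such that
\begin{equation}\label{e.k}
\Big\|k-\sum_{m=1}^La_mh_m(s)\Big\|_2\to0,\qquad\|k'\|=O(1/n).
\end{equation}
Put $t_i=d^{-1/2}x^{(i)}(By)^{(i)}$, where superscripts denote coordinates. Let $e_m(x,y)$ be the sum of $t_{i_1}\cdots t_{i_m}$ over all tuples of distinct indices, and let $\pi_j=\sum_it_i^j$. As formal power series,
$$\sum_me_m\frac{w^m}{m!}=\prod_i(1+wt_i)=\exp\Big(\pi_1w-\frac{\pi_2w^2}2+\frac{\pi_3w^3}3-\cdots\Big).$$
Here $\pi_1=s$. Since $\|t_i\|_q=O(d^{-1/2})$ for every $q$, we have $\pi_j\to0$ in every $L^q$ for $j\ge3$. Conditioning on $y$ and using \eqref{e.gram} shows that $\pi_2\to1$ in every $L^q$. Comparison with the generating function of the Hermite polynomials gives $\|e_m/\sqrt{m!}-h_m(s)\|_2\to0$.

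Let $m\ge2$ and $\|\phi\|_{L^2(\mu)}=1$. Multilinear monomials are orthonormal, so
$$\int\phi(x)e_m(x,y)\,d\mu(x)=d^{-m/2}\langle U,y^{\otimes m}\rangle$$
for a tensor $U$ with $|U|\le C$. The tensor $\E y^{\otimes j}$ has $O(d^{\lfloor j/2\rfloor})$ nonzero entries, all bounded. It follows that the function $\bar e_m(x)=\int e_m(x,y)\,d\mu(y)$ satisfies $\|\bar e_m\|_2\le Cd^{-m/4}$.

For $j\ge1$ and any tensor $U'$ of order $j$, we have $\E\langle U',y^{\otimes j}\rangle^2\le Cd^{j-1}|U'|^2$. Indeed, the mean is controlled by the count just made, and the variance by the Poincar\'e and Cauchy--Schwarz inequalities. Apply this with $j=m-1$ to the partial derivatives of $\langle U,y^{\otimes m}\rangle$. The Poincar\'e inequality then gives $\Var\langle U,y^{\otimes m}\rangle\le Cd^{m-2}$. Thus the kernel $e_m-\bar e_m$ has operator norm $O(1/d)$, and \eqref{e.k} holds with
$$k'=\sum_{m=2}^La_m(e_m-\bar e_m)/\sqrt{m!}.$$

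\emph{Step 2: reduction to cacti.} Let $A_k$ have zero diagonal and off-diagonal entries $n^{-1/2}k(x_i,x_j)$. Expand $n^{-1}\E\Tr(A_k^{\epsilon_1}\cdots A_k^{\epsilon_\ell})$ according to the coincidences among the indices. Each pattern is a loopless quotient of the $\ell$-cycle, so it is a connected multigraph $(\mathcal V,\mathcal E)$ with even degrees. It contributes $1+O(1/n)$ times its \emph{value}
$$n^{|\mathcal V|-1-|\mathcal E|/2}\ \E\prod_{(i,j)\in\mathcal E}k_{ij}(x_i,x_j),$$
where each edge carries the kernel $k$ or $k^*$.

Call a kernel \emph{admissible} if it is a polynomial of bounded degree, with Hilbert--Schmidt norm $O(1)$ and operator norm $O(n^{-1/2})$. Call a function on $\R^d$ a \emph{weight} if it is a polynomial of bounded degree with $L^2$ norm $O(1)$. By \eqref{e.hyper}, multiplication by a weight is bounded in $L^2$ on polynomials of bounded degree. So if $k_1,k_2$ are admissible and $w$ is a weight, then
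$$\sqrt n\int k_1(x,y)w(y)k_2(y,x')\,d\mu(y)\qquad\text{and}\qquad\int k_1(x,y)w(y)k_2(y,x)\,d\mu(y)$$
are an admissible kernel and a weight, respectively.

We extend the definition of the value to graphs with admissible kernels on the edges and weights on the vertices. A vertex of degree two can then be integrated out without changing the value. If its two neighbors are distinct, the first formula produces a new edge. If they coincide, the second formula multiplies the weight of the neighbor. The graph stays connected and loopless, with even degrees.

Repeat this as long as possible. If more than one vertex remains, all degrees are at least four. Then $|\mathcal E|\ge2|\mathcal V|$, and the value is $O(1/n)$ by H\"older's inequality and \eqref{e.hyper}. Otherwise the value is $O(1)$, and the original graph is built from a point by attaching $2$-cycles and subdividing edges. It is therefore a cactus: each edge lies on exactly one cycle.

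The loopless cactus quotients of the $\ell$-cycle are in bijection with the non-crossing partitions of its $\ell$ edges that have no singletons. The blocks are the cycles of the cactus, and the partition of the vertices is the Kreweras complement.

\emph{Step 3: the value of a cactus.} Let $\sa_L$ be the operator \eqref{e.limit} with $a_m$ set to $0$ for $m>L$. For $\ell\ge2$, consider the weight
$$w_\epsilon(x)=n^{\ell/2-1}(k^{\epsilon_1}\cdots k^{\epsilon_\ell})(x,x),$$
where the product is that of operators. We claim that $w_\epsilon\to\kappa_\ell(\sa_L^{\epsilon_1},\dots,\sa_L^{\epsilon_\ell})$ in probability, and hence in $L^2$ by \eqref{e.hyper}.

For $\ell=2$, this follows from \eqref{e.k} and the conditional central limit theorem of Section~\ref{s.ideas}. The limit is $\sum_{m=1}^La_m^2$ if $\epsilon_1\ne\epsilon_2$, and $\sum_{m=1}^La_m^2\tau^m$ otherwise.

For $\ell\ge3$, expand $k=a_1s+k'$. The term without $k'$ is
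$$a_1^\ell\,n^{\ell/2-1}d^{-\ell/2}\,x^TB^{\epsilon_1}\cdots B^{\epsilon_\ell}x,$$
which converges to $a_1^\ell\gamma^{\ell/2-1}\varphi(b^{\epsilon_1}\cdots b^{\epsilon_\ell})$. In any other term, mark one factor $k'$ or $k'^*$. Split the product into two nonempty parts $k_1k_2$ so that the marked factor is not alone in its part. We have
$$\int|(k_1k_2)(x,x)|\,d\mu(x)\le\|k_1\|_2\|k_2\|_2.$$
In each part, estimate one unmarked factor in Hilbert--Schmidt norm and the remaining factors in operator norm. The contribution to $w_\epsilon$ then has $L^1$ norm at most $Cn^{\ell/2-1}\,n^{-1}\,n^{-(\ell-3)/2}=Cn^{-1/2}$. This proves the claim.

Now remove the cycles of a cactus one at a time, each time choosing one that meets the rest in a single vertex. This produces a weight $w_\epsilon$ at that vertex. Replacing $w_\epsilon$ by its limit changes the value by $o(1)$, by Step 2 and linearity in the weight. So the value of the cactus tends to the product of the cumulants of its cycles. By the moment-cumulant formula, the expected $*$-moments of $A_k$ converge to those of $\sa_L$. As $\sa_L$ is bounded, $\E\nu_{A_k-z}$ converges weakly to the law of $|\sa_L-z|$.

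\emph{Step 4: back to $f$.} This step follows \cite{cs,dv}. Changing one $x_i$ changes $A_k$ by a matrix of rank at most two. By interlacing and the Efron--Stein inequality, $\int\phi\,d\nu_{A_k-z}$ has variance $O(1/n)$ for each $\phi\in C_c^1$. So the convergence in Step 3 holds in probability.

By \eqref{e.k} and the central limit theorem,
$$\limsup_n\frac1n\E\big\|A-a_0\sqrt n\,\e\e^T-A_k\big\|_F^2\le\sum_{m>L}a_m^2.$$
A perturbation of rank one does not affect the limit. Also $\sa_L\to\sa$ in $*$-moments, with bounded norms. Letting $L\to\infty$ and using the Hoffman--Wielandt inequality proves the statement about $\nu_{A-z}$.

Finally, the derivation of \eqref{e.rowsums}, applied to $f$ itself, gives $\|D-I\|\to0$ in probability. Hence $D^{-1}A-A$ is the sum of a matrix of rank at most one and a matrix whose Frobenius norm is $o(\sqrt n)$ in probability. So $\nu_{D^{-1}A-z}$ has the same limit. \qed

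\section{The softmax setting}\label{s.softmax}

Recall that an operator is \emph{$R$-diagonal} if its only nonzero free $*$-cumulants are the alternating ones of even length.

\subsection{Proof of Theorem~\ref{t.orth}(i)}

Let $x_i$ be the concatenation of the $i$th rows of $Q$ and $K$, and take
$$d=2d_0,\qquad B=\sqrt2\begin{pmatrix}0&I\\0&0\end{pmatrix}.$$
Then \eqref{e.orth} is the model \eqref{e.P}, with $\gamma=\gamma_0/2$, $\tau=0$ and $\Tr B=0$. So Theorem~\ref{t.main} applies.

We have $b^2=0$ and $\varphi((bb^*)^k)=2^{k-1}$. By \eqref{e.cumulants}, $\sa$ is $R$-diagonal, and its alternating cumulants $\alpha_k$ of length $2k$ have the generating function
$$\mathcal A(w)=\sum_{k\ge1}\alpha_kw^k=\sigma^2w+\frac{\beta^2w}{1-\gamma_0\beta^2w}.$$
By \cite[Lecture 15]{ns}, the $k$th free cumulant of $\sa\sa^*$ is $\sum_{\pi\in NC(k)}\prod_{U\in\pi}\alpha_{|U|}$. Equivalently, the $S$-transform of $\sa\sa^*$ is given near $0$ by
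$$S(\zeta)=\frac{\mathcal A^{-1}(\zeta)}{\zeta(1+\zeta)}.$$
The function $\mathcal A$ maps $(-\infty,0]$ onto itself with positive derivative. So the formula extends analytically to $(t_0-1,0]$, where $t_0$ is the mass at $0$ of the law of $\sa\sa^*$. If $t_0$ were positive, $S$ would blow up at $t_0-1$. It does not, so $t_0=0$.

The theorem of Haagerup--Larsen \cite[Theorem 4.4]{hl} now says that $\rho_\sa$ is rotation invariant, and that it gives mass $t$ to the disc of radius $r=S(t-1)^{-1/2}$ for $0<t\le1$. For $t=1$ this gives $r=R_0$. For $t<1$ it reads
$$\mathcal A\big(-t(1-t)/r^2\big)=t-1,$$
which is \eqref{e.radial}. \qed

\subsection{Proof of Theorem~\ref{t.orth}(ii)}

The lower bound follows from part (i). For the upper bound we use the characteristic polynomial method of Bordenave--Chafa\"\i--Garc\'\i a-Zelada \cite{bcg}.

Given $K$, the rows of $P$ are iid. Let $\pi^T$ be their conditional mean, and put $Y=\sqrt n(P-\mathbf 1\pi^T)$. Since $P\mathbf 1=\mathbf 1$ and $\pi^T\mathbf 1=1$, the eigenvalues of $Y$ are $0,\sqrt n\lambda_2,\dots,\sqrt n\lambda_n$. Given $K$, the rows of $Y$ are iid and centered. Let $\Sigma$ be their conditional covariance matrix.

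By Jensen's inequality, $nP_{ij}\le e^{\beta s_{ij}}\,n^{-1}\sum_ke^{-\beta s_{ik}}$, so $nP_{ij}$ is bounded in every $L^q$. As $D_{ii}\to1$ in probability, $nP_{ij}-f(s_{ij})\to0$ in every $L^q$. Moreover $\E[f(s_{ij})\mid K]\to1$ and $\Var(f(s_{ij})\mid K)\to R_0^2$ in $L^1$. This has two consequences.
\begin{itemize}
\item $\Tr\Sigma\to R_0^2$ in probability.
\item By the multivariate central limit theorem, any fixed number of distinct entries of $\sqrt nY$ converge, jointly and in moments, to independent copies of $f(\xi)-1$.
\end{itemize}

Consider
$$F_n(w)=\det(I-wY)=\sum_{J\subset[n]}(-w)^{|J|}\det Y_{J,J}.$$
A minor is linear in each of its rows. So, given $K$, distinct principal minors are orthogonal, and
$$\E[(\det Y_{J,J})^2\mid K]=|J|!\det\Sigma_{J,J}\le|J|!\prod_{j\in J}\Sigma_{jj}.$$
Therefore $\E[|F_n(w)|^2\mid K]\le\sum_k(|w|^2\Tr\Sigma)^k$. By Cauchy's formula and Montel's theorem, $(F_n)$ is tight in the space of holomorphic functions on the disc $|w|<1/R_0$.

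Next, fix $k$ and expand $\E(\Tr Y^k)^2$ over pairs of closed walks of length $k$. A term vanishes if some vertex is visited only once in total. The terms with fewer than $k$ vertices contribute $O(1/n)$. In the remaining terms each vertex is visited exactly twice, and the limit is zero unless both visits leave along the same edge. In that case either both walks trace the same $k$-cycle, which gives $k$ patterns, or they go twice around disjoint cycles of length $k/2$, which gives at most one. Hence
$$\limsup_n\E(\Tr Y^k)^2\le(k+1)R_0^{2k}.$$

Let $(F,T_1,T_2,\dots)$ be any subsequential limit in law of $(F_n,\Tr Y,\Tr Y^2,\dots)$. Then $\E T_k^2\le(k+1)R_0^{2k}$, so the series $\sum_kT_kw^k/k$ converges almost surely on the disc. Comparing Taylor coefficients gives
$$F(w)=\exp\Big(-\sum_{k\ge1}T_kw^k/k\Big).$$
Thus $F$ has no zeros. It follows that, for each $\varepsilon>0$, with probability $1-o(1)$ the polynomial $F_n$ has no zeros in $|w|\le1/(R_0+\varepsilon)$. This means that $\sqrt n|\lambda_2|<R_0+\varepsilon$. \qed

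\subsection{Proof of Theorem~\ref{t.random}}

Almost surely $\|B\|=O(1)$, $\Tr B=O(\sqrt d)$, and $B$ converges in $*$-moments to an operator $b$ with $\varphi(bb^*)=1$. The law of $B$ is invariant under left multiplication by orthogonal matrices, so $b$ is $R$-diagonal. In particular $\varphi(b^ib^{*j})=\delta_{ij}$ and $\tau=0$. Theorem~\ref{t.main} applies conditionally on $B$, and $\sa=\beta\sw+\mathsf c$ with $\mathsf c$ circular. A nonzero cumulant of $\sa$ contains as many entries $\sa$ as $\sa^*$. Hence $\rho_\sa$ is rotation invariant.

We use the following case of a theorem of Bercovici--Kitagawa--Zhong \cite[Theorem 1.1 and Definition 3.1]{bkz}. Let $\mathsf x$ be a bounded non-scalar operator, and let $\mathsf c$ be circular with variance $\sigma^2$ and $*$-free from $\mathsf x$. Then the support of $\rho_{\mathsf x+\mathsf c}$ is the closure of
\begin{equation}\label{e.support}
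\big\{z:\ \varphi(|\mathsf x-z|^{-2})>\sigma^{-2}\big\},
\end{equation}
where the value $+\infty$ is allowed.

Consider the moment-cumulant expansion of $\varphi(\sw^k\sw^{*l})$, with $k+l\ge1$. A block contributes only if it contains $j$ letters $\sw$ and $j$ letters $\sw^*$ for some $j\ge1$, and then its cumulant is $\gamma^{j-1}$. A non-crossing partition into such blocks exists only for $k=l$. Its blocks are nested, so it is determined by a composition of $k$. Summing over compositions gives
$$\varphi(\sw^k\sw^{*l})=\delta_{kl}(1+\gamma)^{k-1}.$$

For $|z|^2>(1+\gamma)\beta^2$, the orthogonal series $\sum_{k\ge0}z^{-k-1}(\beta\sw)^k$ therefore converges in $L^2(\varphi)$. Its sum is the inverse of $z-\beta\sw$, and so
$$\varphi(|\beta\sw-z|^{-2})=\frac1{|z|^2}\Big(1+\frac{\beta^2}{|z|^2-(1+\gamma)\beta^2}\Big).$$
On this range the right side decreases from $+\infty$ to $0$. It equals $\sigma^{-2}$ exactly when $|z|$ is the largest root of \eqref{e.R}. The theorem now follows from \eqref{e.support}. \qed

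\section{Concluding remarks}

Lemma~\ref{l.convex} uses nothing about the form of the matrix. For any smooth random matrix with $\E\|\cL M\|_F=O(\sqrt n)$, it reduces the control of small singular values to the bound $\Gamma_M\ge c/n$ on almost null vectors. It may therefore be useful for products of attention matrices over several layers, or for Jacobians of deep networks, where the dependence among the entries is more involved than here.

Our argument does need a density for the data and a continuous envelope. We expect Theorem~\ref{t.main} to hold also for Bernoulli data and for threshold functions, which would cover directed random geometric graphs, but integration by parts is not available there. The case $\tau=-1$ is also left open, because the variance bound in Lemma~\ref{l.gradient} degenerates although $A$ need not be close to a normal matrix.

\end{document}
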